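\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adist}{\alpha_{\mathrm{dist}}}
\newcommand{\fdist}{f_{\mathrm{dist}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Repeated distances below the square-root barrier]{Integer points force repeated distances below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

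\begin{document}

\begin{abstract}
We prove that for some $\delta>0$ and all large $n$ there is an $n$-point subset of $\Z^2$ in which any $n^{1/2-\delta}$ points determine a repeated distance. In fact, almost every $n$-point subset of the $N\times N$ grid has this property when
\[
N^{4/3+\eps}\le n\le N^{2-\eps},
\]
with $\delta$ proportional to $\eps$. The exponent $4/3$ is optimal.

For integer points, only a subpolynomial saving over $n^{1/2}$ was known. The earlier planar examples with a power saving, due to Lee, Pohoata and Zhu, come from towers of number fields and violate the unit distance conjecture. Ours can be chosen so that no distance occurs more than $n^{0.51}$ times. The proof combines hypergraph containers, an inverse theorem for sets with few nondegenerate pairs of equal distances, and a positivity estimate for rational rotations.
\end{abstract}

\maketitle

\section{Introduction}

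A theorem of Koml\'os, Sulyok and Szemer\'edi \cite{KSS} implies that among any $n$ points on a line one can find $\Omega(n^{1/2})$ whose pairwise distances are all different. An arithmetic progression shows that this is best possible. Erd\H{o}s \cite{Erd57} asked the corresponding question in the plane. For a finite set $P\subset\R^2$, let $\adist(P)$ be the largest size of a subset of $P$ in which no two distinct pairs of points are at the same distance. Let $\fdist(n)$ be the minimum of $\adist(P)$ over all $n$-point sets. The best known lower bound, $\fdist(n)=\Omega(n^{1/3})$, is due to Clemen, F\"uhrer and Roche-Newton \cite{CFR}.

The natural place to look for upper bounds is the square grid $[N]^2$, studied by Erd\H{o}s and Guy \cite{EG}. Counting the available distances gives $\adist([N]^2)=O(N)$. The best known estimates, due to Lefmann and Thiele \cite{LT} and to Croot, Mao, Pohoata, Sheffer and Yip \cite{CMPSY} respectively, are
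\begin{equation}\label{eq:grid}
N^{2/3}\ll\adist([N]^2)\ll N\exp\left(-c\frac{\log N}{\log\log N}\right).
\end{equation}
Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky \cite{CFGHUZ} asked whether $\fdist(n)=n^{1/2-o(1)}$. The answer is no, by the following theorem from \cite{LPZ}, which builds on \cite{CMPSY,Lee}. Here $\mu(A)$ is the largest number of ordered pairs of points of $A$ at a common positive distance.

\begin{theorem}[Lee--Pohoata--Zhu]\label{thm:LPZ}
For some $\delta>0$ and every $n$, there is an $n$-point set $P\subset\R^2$ such that $\mu(A)\gg|A|^2/n^{1-\delta}$ whenever $A\subseteq P$ and $|A|\ge2$. In particular, $\adist(P)\ll n^{(1-\delta)/2}$.
\end{theorem}

The coordinates of these sets lie in number fields whose degree tends to infinity. The sets have a distance of multiplicity $\gg n^{1+\delta}$, as in OpenAI's disproof of the unit distance conjecture (see \cite{Remarks}). This mechanism is unavailable in the square grid, since every $P\subseteq[N]^2$ has $\mu(P)\le|P|N^{o(1)}$. To our knowledge, \eqref{eq:grid} has remained the best upper bound coming from any set of integer points.

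We show that a power saving needs neither number fields of high degree nor a frequently occurring distance. It holds for a typical subset of the square grid.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Fix $\eps>0$, let $N^{4/3+\eps}\le n\le N^{2-\eps}$, and let $P$ be a uniformly random $n$-element subset of $[N]^2$. Then, with probability tending to $1$ as $N\to\infty$,
\[
\adist(P)\le n^{1/2-c\eps}.
\]
\end{theorem}

The exponent $4/3$ is the exact threshold. For $9\le n\le N^{4/3-\eps}$ one typically has $\adist(P)\ge n^{1/2}$; see the end of Section~\ref{sec:proof}. Our constant $c$ is effective but very small, and we make no numerical comparison with Theorem~\ref{thm:LPZ}. We do not reach the endpoint $n=N^2$, so a power saving for the full grid remains open.

\subsection*{Applications}
Near the threshold, the sets in Theorem~\ref{thm:main} repeat each distance far less often than a grid of the same size does.

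\begin{corollary}\label{cor:sparse}
For every $\gamma>0$ there is $\delta>0$ such that, for all large $n$, some $n$-point set $P\subset\Z^2$ has both of the following properties:
\begin{enumerate}
\item $\mu(P)\le n^{1/2+\gamma}$;
\item any $n^{1/2-\delta}$ or more points of $P$ determine a repeated distance.
\end{enumerate}
\end{corollary}

The method also gives information about the full grid. A set with no repeated distance is a Sidon set, meaning that its nonzero difference vectors are all different. For $s\le N/2$, the grid contains at least $(N^2/16s^2)^s$ Sidon sets of size $s$: take $s$ points of a parabola modulo an odd prime $q\in[s,2s]$, and lift each of them arbitrarily to $[N]^2$. Forbidding repeated distances lowers this count by a power of $N$ per point.

\begin{corollary}\label{cor:count}
There is an absolute constant $c>0$ such that, for fixed $\eps>0$, large $N$ and $N^{2/3+\eps}\le s\le N^{1-\eps}$, at most $(N^{2-c\eps}/s^2)^s$ subsets of $[N]^2$ of size $s$ have no repeated distance.
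\end{corollary}

\subsection*{Proof sketch}
We cover the subsets of $[N]^2$ without repeated distances by a small family of small \emph{containers} \cite{BMS,ST}, and then sample. This scheme was brought to discrete geometry by Balogh and Solymosi \cite{BS}; see \cite{Tomon} for a recent application to distances in the grid. For Sidon sets, the analogous analysis is due to Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS}.

Ignoring factors $N^{o(1)}$, routine arguments give $\exp(t)$ containers of size $N^2/t$, and this yields exactly $\adist(P)\le n^{1/2}$. The lifted parabola shows that difference vectors alone cannot do better. Indeed, let $S$ be a parabola modulo $q\approx t$. Then $Y=(S+q\Z^2)\cap[N]^2$ has size about $N^2/t$, and each of its parallelograms has two vertices in the same residue class.

We therefore consider a set $Y$ of size $N^2/(tK)$, where $K$ is a small power of $N$, in which each point has $m=|Y|/t$ forbidden partners. We must find many solutions of $|a-b|=|c-d|$ in $Y$ that contain no forbidden pair. Suppose that there are few.

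The first step is to show that $Y$ then resembles the example above. For a Gaussian prime $z$, let $\rho_z$ be the rotation by $z/\bar z$. Cauchy--Schwarz gives many solutions of $a-b=\rho_z(c-d)$, and we show that almost all of them use very popular difference vectors. These vectors yield an approximate group that is compatible with many rational rotations and reflections. Such a group must contain a dense part of a square grid. It follows that much of $Y$ consists of dense pieces of translates of one small square grid.

The second step rules this structure out. In the example, the sets $\rho_z(S-S)$ are dense modulo $q$, so many of them overlap, and an overlap modulo $q$ lifts to a true pair of equal distances. In general $Y$ fills only a proportion $K^{-O(1)}$ of each small grid, and lifting can fail for any given pair of rotations. Lemma~\ref{lem:cov} shows that it cannot fail on average, because the Fourier-analytic obstructions form a graph with no $4$-cycle.

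\section{Gaussian Primes and Sumsets}

We identify $\Z^2$ with $\Z[i]$. We write $jA$ for the $j$-fold sumset of $A$, and $w\cdot A$ for its dilate by $w$. By the \emph{divisor bound} we mean the following two standard facts. A nonzero Gaussian integer of modulus $O(N)$ has $N^{o(1)}$ divisors. A circle of radius $O(N)$ centered at a lattice point contains $N^{o(1)}$ lattice points.

We need the Balog--Szemer\'edi--Gowers theorem combined with the Pl\"unnecke--Ruzsa inequalities; see \cite[Chapters 2 and 6]{TV}.

\begin{proposition}\label{prop:BSG}
Let $B\ge2$, and let $D$ be a finite subset of an abelian group with at least $|D|^3/B$ solutions of $x_1-x_2=x_3-x_4$. Then some $\Lambda\subseteq D$ satisfies $|\Lambda|\ge B^{-O(1)}|D|$ and $|j\Lambda-j\Lambda|\le B^{O(j)}|D|$ for all $j\ge1$.
\end{proposition}

Let $\cP(H)$ be the set of Gaussian primes $z$ with $\re z>\im z>0$ and $H<|z|\le2H$. The map $z\mapsto|z|^2$ is a bijection from $\cP(H)$ to the rational primes in $(H^2,4H^2]$ that are congruent to $1$ modulo $4$. Hence, for large $H$,
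\[
H^2/\log H\ll|\cP(H)|\le2H^2,
\]
and the elements of $\cP(H)$ together with their conjugates are pairwise coprime.

For a positive integer $\ell$, put $\Omega_\ell=\{k_1+ik_2:k_1,k_2\in\{0,\dots,\ell-1\}\}$. For $\xi\in\C$, put $\chi_\xi(k)=\exp(2\pi i\re(\xi k))$, and let $\|\xi\|$ be the distance from $\xi$ to $\Z[i]$. As a character of $\Z[i]$, the function $\chi_\xi$ depends only on the class of $\xi$ in $\C/\Z[i]$.

The next lemma concerns functions of bounded Fourier complexity that are supported on residue classes modulo different primes. It says that they cannot be negatively correlated on average.

\begin{lemma}\label{lem:cov}
Let $H$ be a sufficiently large integer, let $\ell=H^{16}$, and let $Z\subseteq\cP(H)$. For each $z\in Z$, let $h_z\colon\Omega_\ell\to\R$ have the form
\[
h_z(k)=|z|^2\,\mathbf 1_{k\equiv k_z\ (\mathrm{mod}\ z)}\int\chi_\xi(k)\,d\nu_z(\xi),
\]
where $k_z\in\Z[i]$ and $\nu_z$ is a complex measure on $\C$ of total variation at most $A$. Then, with $\E$ denoting the average over $\Omega_\ell$,
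\[
\sum_{z\ne z'}\E(h_zh_{z'})\ge\Bigl(\sum_z\E h_z\Bigr)^2-O(A^2H^3).
\]
\end{lemma}

\begin{proof}
We may take $A=1$. Write $\Cov(h,h')=\E(h\overline{h'})-\E h\,\overline{\E h'}$. Each row of $\Omega_\ell$ meets a residue class modulo $z$ in at most $\ell/|z|^2+1$ points, so $|\E h_z|\le2$. It therefore suffices to prove
\begin{equation}\label{eq:cov}
\sum_{z\ne z'}\Cov(h_z,h_{z'})\ge-O(H^3).
\end{equation}
We prove this for complex-valued $h_z$ as well; the left side is still real.

The integral defining $h_z$ is the expectation of a random function $\omega_z\chi_{\xi_z}$ with $|\omega_z|\le1$. Choose these random functions independently for different $z$. Since \eqref{eq:cov} has no diagonal terms, it is enough to prove it for each outcome. Expanding the indicator of the residue class in characters, we may thus assume that
\[
h_z=\sum_{\eta\in B_z}\omega_{z,\eta}\chi_\eta,\qquad|\omega_{z,\eta}|\le1,
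\]
where $B_z\subset\C/\Z[i]$ is a coset of $z^{-1}\Z[i]/\Z[i]$.

Form a graph on the $O(H^4)$ pairs $(z,\eta)$ with $\eta\in B_z$, joining $(z,\eta)$ to $(z',\eta')$ when $\|\eta-\eta'\|\le H^{-8}$. Call $z$ the \emph{label} of $(z,\eta)$. We claim that no component contains two vertices with the same label. Otherwise, take a shortest path among those joining two distinct vertices with equal labels. It has at most $|Z|$ edges, so the frequencies at its ends are within $2H^{-6}$ of each other. But distinct points of $B_z$ are at least $1/(2H)$ apart. This proves the claim. It follows that any two frequencies in one component are within $2H^{-6}$ of each other.

Summing a geometric series gives $|\E\chi_\eta|\le1/(\ell\|\eta\|)$. If $\|\eta-\eta'\|>H^{-8}$, then one of $\|\eta\|,\|\eta'\|$ exceeds $H^{-8}/2$, so $\Cov(\chi_\eta,\chi_{\eta'})=O(H^{-8})$. Hence pairs of vertices in different components contribute $O(1)$ to \eqref{eq:cov}.

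A component with one vertex contributes nothing. A component with $d\ge2$ vertices contributes the variance of the sum of its $d$ functions $\omega_{z,\eta}\chi_\eta$, minus the sum of their variances. This is at least $-d$. It remains to show that the components with $d\ge2$ have $O(H^3)$ vertices in total.

In each such component choose $\lfloor d/2\rfloor\ge d/3$ disjoint pairs of vertices. For each chosen pair, draw an edge between its two labels. This gives a loopless multigraph on $Z$. Suppose that it has a cycle $z_1,\dots,z_j$ with $2\le j\le4$. The two edges of the cycle at $z_s$ use different frequencies in $B_{z_s}$, and these differ by $\kappa_s/z_s$ for some $\kappa_s\in\Z[i]$ not divisible by $z_s$. Going around the cycle gives
\[
\Bigl\|\frac{\kappa_1}{z_1}+\dots+\frac{\kappa_j}{z_j}\Bigr\|\le8H^{-6}.
\]
The sum lies in $(z_1\cdots z_j)^{-1}\Z[i]$, and it is not in $\Z[i]$ because the $z_s$ are pairwise coprime. So the left side is at least $(2H)^{-4}$, a contradiction. The multigraph is therefore simple and has no $4$-cycle. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, it has $O(|Z|^{3/2})=O(H^3)$ edges.
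\end{proof}

\section{Supersaturation}

Let $G$ be a graph on a set $Y\subseteq[N]^2$. Call $a,b\in Y$ \emph{related}, and write $a\sim b$, if they are equal or adjacent in $G$. A \emph{free quadruple} is a tuple $(a,b,c,d)\in Y^4$ with $|a-b|=|c-d|$ in which no two entries are related.

\begin{proposition}\label{prop:super}
There is an absolute constant $c_0\in(0,1)$ such that the following holds for every $\eps\in(0,1)$ and all sufficiently large $N$, with $K=N^{c_0\eps}$. Let $Y\subseteq[N]^2$ have size $y$, and let $G$ be a graph on $Y$ of maximum degree at most $m$, where
\[
N^\eps\le m\le y/N^\eps\qquad\text{and}\qquad y^2\ge mN^2/K.
\]
Then there are at least $y^4/N^{2+2\eps}$ free quadruples.
\end{proposition}

The proof occupies this section. Each point is related to at most $2m$ points, so there are at most $2my$ related ordered pairs.

By Cauchy--Schwarz, $|a-b|=|c-d|$ has at least $y^4/(2N^2)$ solutions in $Y$. Any three entries confine the fourth to a circle, so at most $my^2N^{o(1)}$ solutions are not free. This settles the case $y^2\ge mN^{2+\eps}$. In the remaining case, put $L=N^{\eps/4}$ and suppose for a contradiction that the proposition fails. Then
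\begin{equation}\label{eq:hyp}
m\ge L^4,\qquad y\ge mL^4,\qquad\#\{\text{free quadruples}\}\le my^2/L^4.
\end{equation}

We write $U\lessapprox V$ if $U\le K^CV$ for an absolute constant $C$. These constants do not depend on $c_0$, nor on the parameters $H$ and $\ell$ below. We choose $c_0$ last, so $L=K^{1/(4c_0)}$ exceeds any fixed power of $K$ that arises. For large $N$, all factors $N^{o(1)}$ are smaller than $K^{1/10}$.

\subsection*{Popular differences}
For an $\R$-linear isometry $g$ of $\C$ and $\tau\in\C$, let
\[
r_g(\tau)=\#\{(a,c)\in Y^2:a-gc=\tau\},
\]
and write $r=r_{\mathrm{id}}$. Call $(g,\tau)$ \emph{rich} if $r_g(\tau)\ge y/L$, and call $x$ \emph{popular} if $r(x)\ge y/L$.

\begin{lemma}\label{lem:mass}
For every $g$,
\[
\sum_{\tau:\ (g,\tau)\text{ rich}}r_g(\tau)\le5my\qquad\text{and}\qquad\sum_\tau r_g(\tau)^2=O(my^2).
\]
\end{lemma}

\begin{proof}
Let $u(\tau)$ be the number of unrelated pairs counted by $r_g(\tau)$. Two such pairs $(a,c)$ and $(b,d)$ satisfy $a-b=g(c-d)$. Given $\tau$, either of $b,d$ determines the other. So for fixed $(a,c)$, all but at most $8m$ choices of $(b,d)$ give a free quadruple. By \eqref{eq:hyp},
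\[
\sum_\tau u(\tau)\max\{u(\tau)-8m,0\}\le my^2/L^4.
\]
It follows that $\sum u(\tau)^2\le9my^2$. Since $y/(2L)\ge16m$, it also follows that the values $u(\tau)\ge y/(2L)$ have sum at most $4my/L^3\le my/2$.

Now $\sum(r_g(\tau)-u(\tau))\le2my$ and $r_g(\tau)\le y$, which gives the second estimate. If $(g,\tau)$ is rich, then either $r_g(\tau)\le2(r_g(\tau)-u(\tau))$ or $u(\tau)\ge r_g(\tau)/2\ge y/(2L)$. Summing over the two cases gives the first estimate.
\end{proof}

For $K\le H\le L^{1/10}$, let $\cZ(H)$ be the set of $z\in\cP(H)$ such that every residue class modulo $z$ contains at most $y/H^{1/2}$ points of $Y$. A prime in $\cP(H)\setminus\cZ(H)$ divides $a-b$ for at least $y^2/(2H)$ ordered pairs of distinct points of $Y$. By the divisor bound there are at most $HN^{o(1)}$ such primes. Thus
\begin{equation}\label{eq:Z}
|\cZ(H)|\ge H^2N^{-o(1)}.
\end{equation}
Define a rotation and a reflection by
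\[
\rho_zx=(z/\bar z)x,\qquad\sigma_zx=(z/\bar z)\bar x.
\]

\begin{lemma}\label{lem:unpop}
Let $K\le H\le L^{1/10}$, and let $\cG$ be one of the families
\[
\{\rho_z\},\qquad\{\sigma_z\},\qquad\{\rho_z\rho_{z'}^{-1}:z\ne z'\},
\]
where $z,z'$ range over $\cZ(H)$. There are $O(my^2/H^{1/2})$ tuples $(g,a,b,c,d)\in\cG\times Y^4$ such that $a-b=g(c-d)$ and the differences $a-b$ and $c-d$ are not both popular.
\end{lemma}

\begin{proof}
By unique factorization, different indices give different members of $\cG$. Also $|\cG|\le4H^4\le L^{1/2}$. In all three families, $a-b=\pm g(c-d)$ implies $z\mid a-b$. The definition of $\cZ(H)$ therefore gives
\begin{equation}\label{eq:max}
r_{\pm g}(\tau)\le y/H^{1/2}\qquad(g\in\cG,\ \tau\in\C).
\end{equation}

For each $g$, Lemma~\ref{lem:mass} shows that at most $10my^2/L$ solutions have exactly one popular difference. At most $4my^2/L$ solutions have no popular difference and satisfy $a\sim b$ or $c\sim d$. Together these contribute $O(my^2/L^{1/2})$. All members of $\cG$ have the same orientation, so a free quadruple determines $g$. Hence free quadruples contribute at most $my^2/L^4$.

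Next, the number of solutions with $a\sim c$ is
\[
\sum_{a\sim c}\sum_{g\in\cG}r_g(a-gc).
\]
The terms smaller than $y/L$ contribute at most $2my^2/L^{1/2}$. To bound the others, let $\cR$ be the set of rich pairs $(g,\tau)$ with $g\in\cG$. Lemma~\ref{lem:mass} gives $|\cR|\le5mL^{3/2}$. Let $j(a,c)$ be the number of $(g,\tau)\in\cR$ with $a=gc+\tau$. Two distinct isometries with the same orientation agree in at most one point, so
\[
\sum_{a,c}j(a,c)\bigl(j(a,c)-1\bigr)\le|\cR|^2\le25m^2L^3\le my.
\]
Since $j\le1+j(j-1)$, we get $\sum_{a\sim c}j(a,c)\le3my$. By \eqref{eq:max}, the rich terms contribute at most $3my^2/H^{1/2}$.

The case $b\sim d$ is symmetric. The cases $a\sim d$ and $b\sim c$ follow in the same way, after replacing $g$ by $-g$ and exchanging $c$ and $d$.
\end{proof}

Call $Z$ \emph{admissible} if $Z\subseteq\cZ(H)$ and $|Z|\ge H^2/K$ for some $H\in[K^{50},L^{1/10}]$. By \eqref{eq:Z}, the set $\cZ(H)$ is itself admissible for such $H$. For $U\subseteq Y$, let $r^U(x)$ be the number of pairs in $U^2$ with difference $x$, and put
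\[
\lambda_U=\Bigl(\frac{|U|}{Ky}\Bigr)^4,\qquad D(U)=\{x:r^U(x)\ge\lambda_Uy\}.
\]

\begin{lemma}\label{lem:pop}
Let $U\subseteq Y$ with $|U|\ge y/K^5$, and let $Z$ be admissible. There are at least $\lambda_Um$ pairs $(z,w)\in Z\times(\Z[i]\setminus\{0\})$ with $zw,\bar zw\in D(U)$. The same holds with $z\bar w$ in place of $\bar zw$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_U\ge K^{-24}$. Let $g_z=\rho_z$ for the first assertion and $g_z=\sigma_z$ for the second. For $a,c\in U$, the number $\bar z(a-g_zc)$ is a Gaussian integer of modulus $O(HN)$. By Cauchy--Schwarz,
\[
\sum_{z\in Z}\sum_xr^U(x)r^U(g_zx)\gg\frac{|Z||U|^4}{H^2N^2}\ge K^2\lambda my^2.
\]
We discard three kinds of terms. Those in which $x$ and $g_zx$ are not both popular contribute $O(\lambda my^2)$, by Lemma~\ref{lem:unpop}. Those with $x=0$ contribute at most $|Z|y^2\le\lambda my^2$.

Finally, consider the terms in which $x$ and $g_zx$ are nonzero and popular, but one of them lies outside $D(U)$. For a fixed nonzero difference $x'$, the point $g_z^{\pm1}x'$ is integral only if $z$ or $\bar z$ divides $x'$. This happens for $N^{o(1)}$ values of $z$. By Lemma~\ref{lem:mass}, these terms contribute at most $\lambda y\cdot10my\cdot N^{o(1)}$.

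The remaining terms have sum at least $\lambda my^2$, and each is at most $y^2$. In each of them, $(x,g_zx)$ equals $(\bar zw,zw)$ or $(zw,z\bar w)$, respectively, for some nonzero $w\in\Z[i]$.
\end{proof}

\subsection*{Finding square grids}
We first place the relevant differences in a single approximate group.

\begin{lemma}\label{lem:group}
There are a set $Y'\subseteq Y$ with $|Y'|\ge y/K^5$ and a set $\Gamma=-\Gamma$ of Gaussian integers of modulus at most $8N$ such that
\[
0\in\Gamma,\qquad D(Y')\subseteq\Gamma,\qquad|6\Gamma|\lessapprox m,\qquad|Y'+\Gamma|\lessapprox y.
\]
\end{lemma}

\begin{proof}
Let $D=D(Y)=\{x:r(x)\ge y/K^4\}$. Lemma~\ref{lem:pop} and the divisor bound give $|D|\ge m/K^5$, while Lemma~\ref{lem:mass} gives $|D|\le5K^4m$. By Cauchy--Schwarz,
\[
\sum_{x,x'\in D}r(x-x')\ge\sum_{a\in Y}|Y\cap(a+D)|^2\ge\frac{|D|^2y}{K^8}.
\]
Hence $r(x-x')\ge y/(2K^8)$ for at least $|D|^2/(2K^8)$ pairs $(x,x')\in D^2$. By Lemma~\ref{lem:mass}, these pairs have at most $10K^8m$ distinct differences. So $D$ has $\gtrapprox|D|^3$ solutions of $x_1-x_2=x_3-x_4$. Proposition~\ref{prop:BSG} gives $\Lambda\subseteq D$ with
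\[
|\Lambda|\gtrapprox m,\qquad|12\Lambda-12\Lambda|\lessapprox m.
\]

Let $Y'$ consist of those $a\in Y$ with $|Y\cap(a+\Lambda)|\ge|\Lambda|/(2K^4)$. Since $\Lambda\subseteq D$, averaging gives $|Y'|\ge y/(2K^4)$. Choose a maximal $X\subseteq Y'$ such that the sets $a+\Lambda$ with $a\in X$ are disjoint. Then $|X|\lessapprox y/m$ and $Y'\subseteq X+\Lambda-\Lambda$.

Let $x\in D(Y')$. There are $\gtrapprox y$ points $a$ with $a,a+x\in Y'$. Each gives $\gtrapprox|\Lambda|^2$ pairs $(b,b')\in Y^2$ with $b\in a+x+\Lambda$ and $b'\in a+\Lambda$. Each such pair arises from at most $|\Lambda|$ points $a$. Therefore
\[
\sum_{u\in x+\Lambda-\Lambda}r(u)\gtrapprox my.
\]
The terms with $u$ not popular contribute at most $|\Lambda-\Lambda|y/L$, which is less than half of this sum.

Choose a maximal $F\subseteq D(Y')$ such that the sets $x+\Lambda-\Lambda$ with $x\in F$ are disjoint. Lemma~\ref{lem:mass} now gives $|F|\lessapprox1$. Put
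\[
\Gamma=\bigl(F\cup(-F)\cup\{0\}\bigr)+2\Lambda-2\Lambda.
\]
By maximality, $D(Y')\subseteq\Gamma$. Also $|6\Gamma|\le(2|F|+1)^6|12\Lambda-12\Lambda|$ and $Y'+\Gamma\subseteq X+2\Gamma$. Finally, each element of $\Gamma$ is a sum of five differences of points of $[N]^2$, so it has modulus at most $8N$.
\end{proof}

Given a nonzero $w\in\Z[i]$ and a positive integer $\ell$, fix representatives $u$ for the residue classes modulo $w$. The sets $u+w\cdot(\ell k+\Omega_\ell)$ with $k\in\Z[i]$ partition $\Z[i]$. We call them \emph{$(w,\ell)$-cells}.

\begin{lemma}\label{lem:cells}
There is an absolute constant $C\ge1$ such that the following holds with $J=K^C$. For every integer $\ell\in[K^{50},L^{1/10}]$, there are $w\in\Z[i]$ with $0<|w|\le8N/\ell$ and disjoint sets $E_1,E_2,\ldots\subseteq Y$, each contained in a $(w,\ell)$-cell, such that
\[
|E_j|\ge\ell^2/J\quad\text{for all }j,\qquad\sum_j|E_j|\ge y/J.
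\]
\end{lemma}

\begin{proof}
Take $Y'$ and $\Gamma$ from Lemma~\ref{lem:group}.

\emph{Reflections give a product set.} Apply the second assertion of Lemma~\ref{lem:pop} to $Y'$, once with $Z=\cZ(K^{50})$ and once with $Z=\cZ(2K^{50})$. These sets have size $\lessapprox1$. We obtain distinct primes $v,v'$ of modulus $\lessapprox1$ such that $vw,v\bar w\in\Gamma$ for $\gtrapprox m$ values of $w$, and likewise for $v'$.

For $u\in\{v,iv,v',iv'\}$, let $T_u=\{k\in\Z:ku\in2\Gamma\}$. If $vw,v\bar w\in\Gamma$, then $2\re w\in T_v$ and $2\im w\in T_{iv}$. Hence
\[
|T_v||T_{iv}|\gtrapprox m,\qquad|T_{v'}||T_{iv'}|\gtrapprox m.
\]
No two of $v,iv,v',iv'$ are parallel, so the product of any two of the four sizes is at most $|4\Gamma|\lessapprox m$. One of $T_{v'},T_{iv'}$ has size $\gtrapprox m^{1/2}$. Thus $T_v$ and $T_{iv}$ both have size $\lessapprox m^{1/2}$, and so both have size $\gtrapprox m^{1/2}$. In particular, both have at least $\ell$ elements.

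\emph{The product set is spread out modulo most integers.} For $T\in\{T_v,T_{iv}\}$, the divisor bound gives
\[
\sum_{s=1}^{2\ell}\#\{(k,k')\in T^2:s\mid k-k'\}\le2\ell|T|+N^{o(1)}|T|^2\le\tfrac12K|T|^2.
\]
Call $s\in[2\ell]$ \emph{regular} if its summand is at most $K^2|T|^2/\ell$ for both choices of $T$. At most $\ell/K$ values of $s$ are not regular.

If $s$ is regular, then by Cauchy--Schwarz each of $T_v,T_{iv}$ meets at least $\ell/K^2$ residue classes modulo $s$. Multiplication by $v$ is at most $|v|^2$-to-one on $\Z[i]/(s)$. So the set $\{v(k+ik'):k\in T_v,\ k'\in T_{iv}\}\subseteq4\Gamma$ meets $\gtrapprox\ell^2$ classes of $\Z[i]/(s)$. Translating $2\Gamma\cap(s)$ by one element of $4\Gamma$ from each of these classes gives disjoint subsets of $6\Gamma$. Therefore
\begin{equation}\label{eq:regular}
|2\Gamma\cap(s)|\lessapprox m/\ell^2\qquad\text{for regular }s.
\end{equation}

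\emph{Rotations give a square grid.} Let $Z$ consist of those $z\in\cZ(\ell)$ whose real and imaginary parts are both regular. This excludes at most $4\ell^2/K$ primes, so $Z$ is admissible by \eqref{eq:Z}. For $w\ne0$, let $S_w=\{z\in Z:zw,\bar zw\in\Gamma\}$. Lemma~\ref{lem:pop} gives $\sum_w|S_w|\gtrapprox m$.

If $s+is'\in S_w$, then $2sw\in2\Gamma\cap(s)$ and $2is'w\in2\Gamma\cap(s')$. By \eqref{eq:regular},
\[
\sum_w|S_w|^{1/2}\le\sum_w\bigl(|\re S_w|+|\im S_w|\bigr)\lessapprox m/\ell.
\]
Comparing the two sums, we find $w\ne0$ with $|S_w|\gtrapprox\ell^2$. Since $w\cdot S_w\subseteq\Gamma$, we have $|w|\le8N/\ell$ and $|Y'+w\cdot S_w|\lessapprox y$.

Choose one point $a\in Y'$ from each $(w,\ell)$-cell that meets $Y'$. The elements of $S_w$ have modulus at most $2\ell$, so each lattice point lies in $O(1)$ of the sets $a+w\cdot S_w$. Hence the number $n'$ of these cells satisfies $n'\lessapprox y/\ell^2$. Let the $E_j$ be those intersections of $Y'$ with cells that have at least $|Y'|/(2n')\gtrapprox\ell^2$ points. Together they contain at least half of $Y'$.
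\end{proof}

\subsection*{The contradiction}
The parameter $J$ does not depend on $\ell$, so we can now take $\ell$ much larger than $J$.

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Put $H=\lceil J^{20}\rceil$ and $\ell=H^{16}$. If $c_0$ is small enough, then $\ell\le L^{1/10}$. Take $w$ and the sets $E_j$ from Lemma~\ref{lem:cells}, and let $U=\bigcup_jE_j$.

\emph{Removing exceptional differences.} Let $R(x)=\sum_{|k|\le10\ell}r(x+wk)$, where $k$ ranges over $\Z[i]$. Call $x$ \emph{crowded} if $R(x)>J^4m\ell^2$. Cauchy--Schwarz and Lemma~\ref{lem:mass} give $\sum_xr(x)R(x)=O(\ell^2my^2)$. So $O(y^2/J^4)$ pairs in $Y^2$ have a crowded difference.

Discard the index pair $(j,j')$ if every element of $E_j-E_{j'}$ is crowded, or if some element of it is popular. By Lemma~\ref{lem:mass}, the second rule discards at most $5my$ index pairs. These account for at most $5my\ell^4\le y^2/J^4$ pairs of points. For $x\in\C$, define
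\[
f(x)=\sum_{(j,j')\text{ retained}}\#\{(a,b)\in E_j\times E_{j'}:a-b=x\}.
\]
Then $0\le f\le r^U$, the function $f$ vanishes at every popular $x$, and
\begin{equation}\label{eq:loss}
\sum_x\bigl(r^U(x)-f(x)\bigr)=O(y^2/J^4).
\end{equation}

\emph{Local Fourier expansion.} Put $A=J^5m$. We claim that for each $x_0\in\Z[i]$ there is a complex measure $\nu$ of total variation at most $A$ with
\begin{equation}\label{eq:wiener}
f(x_0+wk)=\int\chi_\xi(k)\,d\nu(\xi)\qquad(k\in\Z[i],\ |k|\le2\ell).
\end{equation}
Any two elements of a set $E_j-E_{j'}$ differ by $wk$ for some $k\in\Z[i]$ with $|k|\le3\ell$. So each retained set $E_j-E_{j'}$ that contributes to \eqref{eq:wiener} lies in $\{x_0+wk:|k|\le5\ell\}$. If there is such a set, it contains an element $x$ that is not crowded. Summing over all contributing index pairs then gives
\[
\sum|E_j||E_{j'}|\le R(x)\le J^4m\ell^2.
\]
As a function of $k$, the contribution of $(j,j')$ is the convolution of the indicators of two sets of sizes $|E_j|$ and $|E_{j'}|$. By Parseval and Cauchy--Schwarz, its Fourier transform has $L^1$ norm at most
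\[
(|E_j||E_{j'}|)^{1/2}\le J|E_j||E_{j'}|/\ell^2.
\]
Summing these bounds proves the claim.

\emph{Rotating $f$.} Let $Z$ be the set of primes in $\cZ(H)$ that do not divide $w$, so that $|Z|\ge H^2N^{-o(1)}$. For $z\in Z$, define
\[
h_z(u)=|z|^2f(\rho_z^{-1}u)\qquad(u\in\Z[i]),
\]
and put
\[
\Sigma=\sum_{z\ne z'}\sum_uh_z(u)h_{z'}(u).
\]
Since $f\le r$ and $f$ vanishes at popular differences, Lemma~\ref{lem:unpop} for the third family gives
\begin{equation}\label{eq:upper}
\Sigma=O(H^{7/2}my^2).
\end{equation}

We now bound $\Sigma$ from below. By Cauchy--Schwarz, at least $|U|^2/|z|^2-|U|\ge|U|^2/(8H^2)$ ordered pairs of distinct points of $U$ are congruent modulo $\bar z$. Using \eqref{eq:loss}, the divisor bound and $J\ge K$, we obtain
\begin{equation}\label{eq:total}
\sum_{z\in Z}\sum_uh_z(u)\ge H^2\sum_{z\in Z}\ \sum_{x\ne0,\ \bar z\mid x}f(x)\ge H^2\left(\frac{|Z|y^2}{8H^2J^2}-\frac{y^2N^{o(1)}}{J^4}\right)\ge\frac{H^2y^2}{J^3}.
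\end{equation}

Fix a cell $W=u_0+w\cdot\Omega_\ell$ and a prime $z\in Z$. Since $z\nmid w$, there is $k_z\in\Omega_\ell$ with $z\mid u_0+wk_z$. The value $h_z(u_0+wk)$ is zero unless $k\equiv k_z\pmod z$. For such $k\in\Omega_\ell$ we have
\[
\rho_z^{-1}(u_0+wk)=x_0+wk',\qquad x_0=\rho_z^{-1}(u_0+wk_z),\quad k'=(\bar z/z)(k-k_z).
\]
Here $x_0,k'\in\Z[i]$ and $|k'|\le2\ell$. Moreover, $\chi_\xi(k')$ is a unimodular constant times $\chi_{\xi\bar z/z}(k)$. So by \eqref{eq:wiener}, the functions $k\mapsto h_z(u_0+wk)$ satisfy the hypothesis of Lemma~\ref{lem:cov}. That lemma gives
\[
\sum_{z\ne z'}\sum_{u\in W}h_z(u)h_{z'}(u)\ge\frac1{\ell^2}\Bigl(\sum_z\sum_{u\in W}h_z(u)\Bigr)^2-O(\ell^2A^2H^3).
\]

The functions $h_z$ are supported in the disc $|u|\le2N$. Cells have diameter $O(N)$, so $O(N^2/\ell^2)$ of them meet this disc. Sum over these cells and apply Cauchy--Schwarz and \eqref{eq:total}. Since $mN^2\le Ky^2\le Jy^2$, we get, for an absolute constant $c_1>0$,
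\[
\Sigma\ge c_1\frac{H^4y^4}{J^6N^2}-O(N^2J^{10}m^2H^3)\ge\Bigl(c_1\frac{H^4}{J^7}-O(J^{11}H^3)\Bigr)my^2.
\]
As $H\ge J^{20}$, this contradicts \eqref{eq:upper} for large $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a hypergraph $\cH$, let $\Delta_j(\cH)$ be the largest number of edges containing a given set of $j$ vertices. We use the following case of the container lemma of Balogh, Morris and Samotij \cite[Proposition~3.1]{BMS}; see also \cite{ST}.

\begin{proposition}\label{prop:BMS}
There is an absolute constant $\eta>0$ with the following property. Let $\tau\in(0,1)$, and let $\cH$ be a $4$-uniform hypergraph with $y$ vertices and $M\ge1$ edges such that $\Delta_j(\cH)\le49\tau^{j-1}M/y$ for $1\le j\le4$. Then one can assign to each vertex set $S$ with $|S|\le3\tau y$ a vertex set $\phi(S)$ of size at most $(1-\eta)y$, so that every independent set is contained in $S\cup\phi(S)$ for some such $S$.
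\end{proposition}

\begin{lemma}\label{lem:containers}
Fix $\eps>0$, let $N$ be large, and let $N^{2/3+\eps}\le t\le N^{1-\eps}$. Put $K=N^{c_0\eps}$. There is a family of $\exp(O(t\log^2N))$ subsets of $[N]^2$, each of size at most $4N^2/(tK)$, such that every subset of $[N]^2$ with no repeated distance lies in one of them.
\end{lemma}

\begin{proof}
Let $Y\subseteq[N]^2$ have size $y>4N^2/(tK)$. Put $m=y/t\ge N^\eps$ and $M=\lceil m^3y\rceil=\lceil y^4/t^3\rceil$. As in \cite{MS}, we build a $4$-uniform hypergraph $\cH$ on $Y$ one edge at a time. Each edge will be a set of four points with a repeated distance.

Suppose that fewer than $M$ edges have been chosen. Call a vertex \emph{saturated} if it lies in at least $16M/y$ edges, and call a pair \emph{saturated} if it lies in at least $48M/(my)$ edges. There are at most $y/4$ saturated vertices and at most $my/8$ saturated pairs. Delete the saturated vertices, and also the at most $y/4$ vertices that lie in more than $m$ saturated pairs. The remaining set $Y_0$ has size at least $y/2$. Hence
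\[
|Y_0|^2\ge mty/4\ge mN^2/K\qquad\text{and}\qquad m\le|Y_0|/N^\eps.
\]
Apply Proposition~\ref{prop:super} to the graph of saturated pairs on $Y_0$. Since $t^3\ge N^{2+3\eps}$, there are at least $y^4/(16N^{2+2\eps})>24M$ free quadruples. So we can add a new edge that contains no saturated vertex or pair.

After $M$ steps we have $\Delta_1(\cH)\le17M/y$ and $\Delta_2(\cH)\le49M/(my)$. The divisor bound gives $\Delta_3(\cH)\le N^{o(1)}\le m\le M/(m^2y)$. Also $\Delta_4(\cH)=1\le M/(m^3y)$. Thus Proposition~\ref{prop:BMS} applies with $\tau=1/m$. Subsets of $Y$ with no repeated distance are independent in $\cH$. They are therefore covered by at most $(N^2+1)^{3t}$ subsets of $Y$, each of size at most $(1-\eta)y+3t\le(1-\eta/2)y$.

Start from $Y=[N]^2$, and repeat this step on every set that is still larger than $4N^2/(tK)$. The process ends after $O(\log N)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
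Put $K=N^{c_0\eps/4}$ and $t=(n/K)^{1/2}$. Then $N^{2/3+\eps/4}\le t\le N^{1-\eps/4}$, so Lemma~\ref{lem:containers} applies with $\eps/4$ in place of $\eps$. Each resulting container $Y$ satisfies $|Y|n/N^2\le4n/(tK)=4t$. For $s=\lceil t\log^3N\rceil$,
\[
\Pr(|P\cap Y|\ge s)\le\binom{|Y|}{s}\Bigl(\frac n{N^2}\Bigr)^s\le\Bigl(\frac{4et}{s}\Bigr)^s\le e^{-s}.
\]
There are only $\exp(O(t\log^2N))$ containers. So with probability $1-o(1)$ we have $\adist(P)<s\le n^{1/2-c_0\eps/20}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
We may assume that $\gamma\le1/2$. Let $N=\lceil n^{(3-\gamma)/4}\rceil$, and let $P$ be a random $n$-element subset of $[N]^2$. Since $4/3<4/(3-\gamma)<2$, Theorem~\ref{thm:main} gives (2) with probability $1-o(1)$.

For each $x\ne0$, the pairs $\{a,a+x\}$ in the grid split into two matchings. Put $s=\lceil6n^2/N^2\rceil$. The probability that $P$ contains $s$ pairs from a given matching is at most $\binom{N^2}{s}(n/N^2)^{2s}\le2^{-s}$. A union bound over the $O(N^2)$ matchings and the divisor bound show that $\mu(P)\le sN^{o(1)}\le n^{1/2+\gamma}$ with probability $1-o(1)$.
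\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Apply Lemma~\ref{lem:containers} with $\eps/2$ in place of $\eps$ and with $t=s/\log^2N$. There are $e^{O(s)}$ containers. Each has at most $\bigl(4eN^{2-c_0\eps/2}\log^2N/s^2\bigr)^s$ subsets of size $s$.
\end{proof}

Finally, we check that the exponent $4/3$ in Theorem~\ref{thm:main} cannot be lowered. Let $9\le n\le N^{4/3-\eps}$, and choose $s=\lceil2n^{1/2}\rceil$ points of $P$ at random. They form a uniformly random $s$-element subset of $[N]^2$. By the divisor bound, the expected number of pairs of distinct segments of equal length among them is at most $s^4N^{-2+o(1)}=o(s)$. With probability $1-o(1)$, deleting one point from each such pair of segments leaves at least $n^{1/2}$ points with no repeated distance.

\end{document}
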